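# A short proof of Koszul duality for toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Braden's Koszul duality for dual affine toric varieties. It covers all three forms of the theorem, including the one for nonrational cones. The duality comes from a Hodge star that interchanges the two gradings of a matrix algebra. A single bidegree estimate then produces the simple objects, the injective objects and the Koszul property together.

## 1. The theorem

Let $\sigma$ be a pointed $n$-dimensional polyhedral cone in an $n$-dimensional real vector space $V$. The letters $\mu,\tau,\rho$ denote faces of $\sigma$, ordered by inclusion. Write $V_\tau$ for the span of $\tau$, and put $|\tau|=\dim\tau$ and $c_\tau=n-|\tau|$. The faces of the dual cone $\sigma^\vee$ are the cones $\tau^\perp=\sigma^\vee\cap V_\tau^\perp$.

A *completion* $\Phi$ is a family of subspaces $\Phi_\tau\subset V^*$, increasing with $\tau$, such that $V^*=\Phi_\tau\oplus V_\tau^\perp$. The dual completion is $\Phi^\vee_{\tau^\perp}=\Phi_\tau^\perp$. A superscript $\vee$ marks objects attached to $(\sigma^\vee,\Phi^\vee)$. We index these by faces of $\sigma$, so that $L^\vee_\tau$ belongs to the face $\tau^\perp$.

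Braden [Br] attaches to $(\sigma,\Phi)$ a triangulated category $D=\mathbf D_\Phi([\sigma])$ with a twist $\langle1\rangle$. It contains a subcategory $\mathbf P$ of perverse objects, with normalized simple objects $L_\tau$. The definitions are in §2.

If $\sigma$ and $\Phi$ are rational for a lattice $V_{\mathbb Z}$, let $X$ be the toric variety of $\sigma$. It has orbits $O_\tau$ of complex dimension $c_\tau$ and affine open sets $U_\rho=\bigcup_{\tau\le\rho}O_\tau$. Inclusion of semigroups gives maps
$$\pi_\rho\colon U_\rho\to X_\rho:=\operatorname{Spec}\mathbb C[\rho^\vee\cap\Phi_\rho\cap V^*_{\mathbb Z}].$$
Let $\mathcal P$ be the category of perverse sheaves $P$ on $X$, with real coefficients, such that for every $\rho$ there is a perverse sheaf $P_\rho$ on $X_\rho$ with $P|_{U_\rho}\cong\pi_\rho^*P_\rho[c_\rho]$.

**Theorem** (Braden).

1. *For any real $(\sigma,\Phi)$, the category $\mathbf P$ is abelian with enough injectives. Let $I_\tau$ be the injective hull of $L_\tau$. There is a triangulated equivalence $\kappa\colon D^{op}\to D^\vee$ with*
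$$\kappa(S[k])\cong(\kappa S)[-k],\quad \kappa(S\langle k\rangle)\cong(\kappa S)[-k]\langle k\rangle,\quad \kappa L_\tau\cong I^\vee_\tau,\quad \kappa I_\tau\cong L^\vee_\tau.\tag{1}$$

2. *In the rational case, $\mathcal P$ is abelian with enough injectives, and its simple objects are the sheaves $IC(\overline O_\tau)$. Let $\mathcal L$ be their sum and $\mathcal I$ its injective hull. There is a canonical ring isomorphism*
$$\operatorname{End}_{\mathcal P^\vee}(\mathcal I^\vee)^{op}\cong\operatorname{Ext}^\bullet_{\mathcal P}(\mathcal L,\mathcal L),$$
*and the graded ring on the right is Koszul.*

3. *Grade $A=\operatorname{End}\mathcal I$ and $A^\vee=\operatorname{End}\mathcal I^\vee$ by part 2. There is a triangulated equivalence $D^b(A\text{-gr})^{op}\to D^b(A^\vee\text{-gr})$ satisfying (1), where $L_\tau$ and $I_\tau$ now denote the simple modules in degree $0$ and their injective hulls.*

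Here $A\text{-gr}$ and $A\text{-mod}$ are the categories of finite-dimensional graded and ungraded left modules, and $(Y\langle k\rangle)_j=Y_{j+k}$.

### Previous work

The only proof I know is Braden's. He builds two combinatorial derived categories with pushforward and pullback functors and glues t-structures on them. He adapts [BGS, §§3.2–3.3] to obtain injectives and a derived equivalence. He then shows that $\kappa$ turns an inductive construction of simples into an inductive construction of injectives. Finally he passes to $\mathcal P$ using controlled differential forms, spectral sequences and a comparison of $\operatorname{Ext}^1$ groups. Braden and Lunts [BL] prove an analogous theorem for different categories, namely equivariant and unipotent sheaves.

### What is new

The theorem is Braden's; the contribution here is the simpler proof.

* The functor $\kappa$ is transposition of matrices combined with a Hodge star (§2).
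* We *define* $I=\kappa^{-1}L^\vee$ and observe that the bigraded space $\hom(L,I)$ lies in two opposite quadrants, hence at the origin (§4). This replaces the gluing formalism, the middle extension, both inductive constructions and the results of [BGS].
* We show directly, one orbit at a time, that realization is an equivalence onto $\mathcal P$ (§5). The second combinatorial category, the spectral sequences and the $\operatorname{Ext}^1$ comparison are not needed.

From [Br] I keep three ideas: $\kappa$ is determined by the costandard objects, $L_\tau$ is a Koszul complex, and realization uses differential forms. The idea of producing injectives by applying the duality to simples is in [BL]. Bounding Ext groups through standard and costandard objects is a familiar method [CPS], and Ext algebras of standard modules are studied in [DM, M].

No result of [Br] or [BL] is used. Besides textbook facts on dg modules, toric varieties and perverse sheaves, the only input is statement (HL) of §3, the hard Lefschetz theorem for fans. Braden's proof uses the same input.

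## 2. A matrix algebra and its Hodge star

For $\tau\le\rho$ put
$$W_{\rho\tau}=V_\rho\cap\Phi_\tau^\perp,\qquad Z_{\rho\tau}=\Phi_\rho\cap V_\tau^\perp .$$
The decompositions $V=V_\tau\oplus W_{\rho\tau}\oplus\Phi_\rho^\perp$ and $V^*=\Phi_\tau\oplus Z_{\rho\tau}\oplus V_\rho^\perp$ are dual to each other. So $W_{\rho\tau}$ and $Z_{\rho\tau}$ are dual spaces of dimension $|\rho|-|\tau|$. For $\mu\le\tau\le\rho$ there are likewise dual decompositions
$$W_{\rho\mu}=W_{\rho\tau}\oplus W_{\tau\mu},\qquad Z_{\rho\mu}=Z_{\rho\tau}\oplus Z_{\tau\mu}.\tag{2}$$

Let $E$ be the algebra of matrices over $\Lambda V$ whose $(\rho,\tau)$ entry lies in
$$E_{\rho\tau}=\Lambda W_{\rho\tau}\quad\text{if }\tau\le\rho,\qquad E_{\rho\tau}=0\quad\text{otherwise}.$$
Its diagonal idempotents are denoted $e_\tau$. Give $\Lambda^kW_{\rho\tau}$ the bidegree $(|\rho|-|\tau|-k,\;k)$.

**Lemma 1.** *There is an anti-isomorphism $\star\colon E^\vee\to E$ that matches the idempotents and interchanges the two gradings.*

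*Proof.* The $(\tau^\perp,\rho^\perp)$ entry of $E^\vee$ is $\Lambda Z_{\rho\tau}$. Choose generators $\omega_\tau\in\Lambda^{top}V_\tau$, and define $\omega_{\rho\tau}\in\Lambda^{top}W_{\rho\tau}$ by $\omega_{\rho\tau}\wedge\omega_\tau=\omega_\rho$. Then $\omega_{\rho\tau}\wedge\omega_{\tau\mu}=\omega_{\rho\mu}$.

For $\xi=\xi_1\wedge\dots\wedge\xi_k\in\Lambda^kZ_{\rho\tau}$, let $\iota_\xi=\iota_{\xi_k}\cdots\iota_{\xi_1}$ be the contraction, and put
$$\star\xi=(-1)^{k|\rho|}\iota_\xi\omega_{\rho\tau}.$$
This is an isomorphism onto $\Lambda^{|\rho|-|\tau|-k}W_{\rho\tau}$, so it interchanges the gradings. For $\eta\in\Lambda^lZ_{\tau\mu}$, (2) gives
$$\star(\eta\wedge\xi)=(-1)^{(k+l)|\rho|+l(|\rho|-|\tau|)}\,\iota_\xi\omega_{\rho\tau}\wedge\iota_\eta\omega_{\tau\mu}=\star\xi\wedge\star\eta.\qquad\square$$

For example, when $n=1$, $E$ is the path algebra of the Kronecker quiver. Its arrows have bidegrees $(1,0)$ and $(0,1)$, and $\star$ exchanges them.

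### The category

A *dg module* is a bigraded right $E$-module $S$ with an $E$-linear differential of bidegree $(1,1)$. Put $S_\tau=Se_\tau$. Bidegrees are written $(a,b)$, and $a$ is the cohomological degree. Let $D$ be the derived category of dg modules with finite-dimensional cohomology.

The shift $S(a,b)$ has $S(a,b)^{i,j}=S^{i+a,j+b}$ and differential $(-1)^ad$. Put
$$[1]=(1,1),\qquad\langle1\rangle=(0,1),\qquad \hom(S,S')=\bigoplus_{a,b}\operatorname{Hom}_D(S,S'(a,b)).$$

Let $N_\tau=(Ee_\tau)^*$ be the indecomposable injective $E$-module at $\tau$, and let $M_\tau$ be its one-dimensional socle. The *stalk* and *costalk* of $S$ are
$$\operatorname{st}_\tau S=H(S_\tau),\qquad \operatorname{co}_\tau S=\hom(M_\tau,S).$$
The Hom complex from $S$ to $N_\tau$ is $(S_\tau)^*$. Hence $N_\tau$ is h-injective, and
$$\hom(S,N_\tau)=(\operatorname{st}_\tau S)^*,\qquad\hom(N_\tau,N_\rho)=E_{\rho\tau},\qquad\operatorname{co}_\tau N_\rho=\delta_{\tau\rho}\mathbb R.\tag{3}$$

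Call $S$ *perverse* if all its stalks lie in $a\le0$ and all its costalks lie in $a\ge0$. The perverse objects form $\mathbf P$. The same definitions, made with the grading $a$ alone, give categories $\overline{\mathbf P}\subset\overline D$.

**Lemma 2.** *Every object $S$ of $D$ or $\overline D$ is an iterated extension of the objects $\operatorname{co}_\tau S\otimes N_\tau$, one for each face $\tau$.*

*Proof.* Fix a total order on the faces that refines inclusion. Let $\tau$ be the first face with $\operatorname{st}_\tau S\ne0$. By (3) there is a map $S\to\operatorname{st}_\tau S\otimes N_\tau$ that is the identity on $\operatorname{st}_\tau$. Its fibre has zero stalk at $\tau$ and at all earlier faces. By induction, $S$ is an iterated extension of objects $Y_\tau\otimes N_\tau$, one for each face, with $Y_\tau$ finite-dimensional. Applying $\operatorname{co}_\tau$ gives $Y_\tau\cong\operatorname{co}_\tau S$. $\square$

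Thus $D$ and $\overline D$ are homotopy categories of *twisted complexes*. These are finite sums of shifts of the $N_\tau$, with differential a strictly triangular matrix over $E$. In particular, $\hom(S,S')$ is finite-dimensional, and it is unchanged by the functor $D\to\overline D$ that forgets $b$.

### Agreement with Braden's definitions

On $S_\tau$ define $p$ and $q$ by $a=p+q+c_\tau$ and $b=p-q$. The action of $E$ preserves $p$, while $d$ raises $p$ by one and preserves $q$. So a dg module is an ordinary complex of graded $E$-modules, with half-integer indices allowed, as in [Br, §2.1].

A $\Phi$-stable sheaf [Br, §3.2] is a family of graded spaces $S_\tau$ with maps $r\colon S_\rho\to\Lambda Z_{\rho\tau}\otimes S_\tau$ whose linear extensions $\Lambda V_\rho^\perp\otimes S_\rho\to\Lambda V_\tau^\perp\otimes S_\tau$ are transitive. Write $r(s)=\sum\zeta_i\otimes sx_i$, using dual bases of $\Lambda Z_{\rho\tau}$ and $E_{\rho\tau}$. By (2), transitivity says exactly that this defines a right $E$-module.

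Braden's category is the bounded homotopy category of injectives, so it is $D$. His twist and his stalk and costalk conditions become the ones above. His $L_\tau$ is the simple object of $\mathbf P$ that is supported on the faces $\ge\tau$ and has $\operatorname{st}_\tau=\mathbb R$ in bidegree $(0,0)$.

### The functor

A module map $N_\tau(a,b)\to N_\rho(a',b')$ is an element of $E_{\rho\tau}$. Lemma 1 turns it into a map $N^\vee_\rho(-b',-a')\to N^\vee_\tau(-b,-a)$. Apply this rule to the entries of differentials, chain maps and homotopies. The result is a triangulated equivalence $\kappa\colon D^{op}\to D^\vee$ with
$$\kappa N_\tau=N_\tau^\vee,\qquad\kappa(S(a,b))\cong(\kappa S)(-b,-a).\tag{4}$$
The signs in the shifts are harmless, since $(-1)^{\lfloor p\rfloor}$ is a natural isomorphism $(S,d)\cong(S,-d)$.

The first two formulas of (1) follow from (4). Moreover, $\kappa$ identifies $\hom(S,S')$ with $\hom(\kappa S',\kappa S)$, interchanging the two gradings. Rescaling the $\omega_\tau$ conjugates $\star$ by the diagonal matrix of scale factors, so $\kappa$ is independent of them up to canonical isomorphism.

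## 3. The objects $L_\tau$

Let $\mathcal A_\rho=\operatorname{Sym}V_\rho^*$, with linear forms in degree $2$. A *sheaf* $\mathcal F$ on a fan is a family of graded $\mathcal A_\rho$-modules $\mathcal F_\rho$ with transitive $\mathcal A_\rho$-linear restriction maps to the faces of $\rho$. Write $\mathcal F(\partial\rho)$ for the module of compatible families on the proper faces of $\rho$.

The *minimal extension sheaf* $\mathcal E$ has $\mathcal E_{\{0\}}=\mathbb R$, and for $\rho\neq\{0\}$ the map $\mathcal E_\rho\to\mathcal E(\partial\rho)$ is a minimal free cover. We use the following published result.

> **(HL)** For a complete fan in an $r$-dimensional space $U$, the global sections of $\mathcal E$ form a finitely generated free $\operatorname{Sym}U^*$-module [BBFK, BrL]. Let $IH$ be its reduction modulo $U^*$. If $\ell$ is a strictly convex conewise linear function, then $\ell^i\colon IH^{r-i}\to IH^{r+i}$ is bijective for all $i\ge0$ [Ka, Theorem 0.1].

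**Proposition 3.** *For each $\tau$ there is an object $L_\tau\in D$ whose stalk and costalk at $\rho$*

* *vanish unless $\rho\ge\tau$;*
* *are $\mathbb R$ in bidegree $(0,0)$ if $\rho=\tau$;*
* *lie in $\{a<0,\ b=0\}$ and $\{a>0,\ b=0\}$, respectively, if $\rho>\tau$.*

*Proof.* **Step 1: the standard degree bounds.** For $\rho\ge\tau$ we have $\mathcal A_\rho=\operatorname{Sym}\Phi_\tau\otimes\operatorname{Sym}(V_\rho/V_\tau)^*$. Take the minimal extension sheaf of the image of $\sigma$ in $V/V_\tau$, tensor it with $\operatorname{Sym}\Phi_\tau$, and extend it by zero to all faces of $\sigma$. Call the result $\mathcal F$, and put $\mathcal F^!_\rho=\ker(\mathcal F_\rho\to\mathcal F(\partial\rho))$. Then $\mathcal F_\tau=\mathcal F^!_\tau=\mathcal A_\tau$.

Let $\rho>\tau$ and $m=|\rho|-|\tau|$. We claim that $\mathcal F_\rho$ is free on generators of degree $<m$, and that $\mathcal F^!_\rho$ is free on generators of degree $>m$.

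It suffices to treat $\tau=\{0\}$. Choose $v$ in the relative interior of $\rho$ and $\ell\in V_\rho^*$ with $\ell(v)=1$. Projection along $v$ identifies $\partial\rho$ with a complete fan of dimension $m-1$, on which $\ell$ is strictly convex. By the freeness in (HL),
$$\operatorname{Tor}_i^{\mathcal A_\rho}(\mathcal F(\partial\rho),\mathbb R)=\operatorname{Tor}_i^{\mathbb R[\ell]}(IH,\mathbb R).$$
For $i=0$ this is $\operatorname{coker}\ell$, which lies in degrees $\le m-1$. For $i=1$ it is $\ker\ell$ with degrees raised by $2$, so it lies in degrees $\ge m+1$. It vanishes for $i\ge2$. Thus $\mathcal F^!_\rho\to\mathcal F_\rho$ is the minimal free resolution of $\mathcal F(\partial\rho)$, and the claim follows.

**Step 2: the Koszul complex.** For a sheaf $\mathcal G$ put
$$K(\mathcal G)_\rho=\operatorname{Hom}_{\mathbb R}(\Lambda V_\rho,\mathcal G_\rho).$$
A map from $\Lambda^kV_\rho$ to the degree $j$ part of $\mathcal G_\rho$ gets bidegree $(j+k-|\rho|+|\tau|,\,-k)$. For $x\in E_{\rho\mu}$, and dual bases $v_i$ of $V_\rho$ and $\xi_i$ of $V_\rho^*$, put
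$$(fx)(y)=f(x\wedge y)|_\mu,\qquad (df)(y)=\sum_i\xi_i\,f(y\wedge v_i).$$
These operations commute, because the tensor $\sum\xi_i\otimes v_i$ restricts on $V_\mu$ to the corresponding tensor for $V_\mu$. So $K$ is an exact functor to dg modules. Define $L_\tau=K(\mathcal F)$.

The complex $K(\mathcal F)_\rho$ is the Koszul complex of the free module $\mathcal F_\rho$. Its cohomology is $\mathcal F_\rho\otimes_{\mathcal A_\rho}\mathbb R$, placed at $k=0$. With Step 1, this proves the assertions about stalks.

For the costalks, filter $\mathcal F$ by the subsheaves of sections that vanish on the first $i$ faces of the total order. Every map $\mathcal F_\rho\to\mathcal F(\partial\rho)$ is onto, so compatible families extend one face at a time. The subquotient belonging to $\mu$ therefore has value $\mathcal F^!_\mu$ on the faces $\rho\ge\mu$ and is zero elsewhere.

Since $\Lambda V_\rho=E_{\rho\mu}\otimes\Lambda V_\mu$, the functor $K$ takes this subquotient to $C_\mu\otimes N_\mu$, where $C_\mu$ is the Koszul complex of $\mathcal F^!_\mu$ over $\mathcal A_\mu$. By (3),
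$$\operatorname{co}_\mu L_\tau=H(C_\mu)=\mathcal F^!_\mu\otimes_{\mathcal A_\mu}\mathbb R,$$
again placed at $k=0$. Step 1 finishes the proof. $\square$

## 4. Opposite quadrants

Construct $L_\tau^\vee$ in the same way, and define
$$I_\tau=\kappa^{-1}L_\tau^\vee,\qquad I^\vee_\tau=\kappa L_\tau,\qquad L=\bigoplus L_\tau,\qquad I=\bigoplus I_\tau,\qquad A=\hom(I,I).$$
We must show that the $L_\tau$ are the simple objects and the $I_\tau$ their injective hulls. Since $\kappa^{-1}$ also satisfies (4), everything below holds for both cones.

Each of the following four spaces is $\mathbb R$ in bidegree $(0,0)$ when $\rho=\tau$. When $\rho\ne\tau$ it lies on the indicated ray:
$$\begin{array}{ll}
\hom(L_\tau,N_\rho):\ a>0,\ b=0;\qquad&\operatorname{co}_\rho L_\tau:\ a>0,\ b=0;\\[2pt]
\hom(N_\rho,I_\tau):\ a=0,\ b>0;&\operatorname{co}_\rho I_\tau:\ a=0,\ b<0.
\end{array}\tag{5}$$
The first row is Proposition 3. The second row follows by applying $\kappa^{-1}$ to the first row for $\sigma^\vee$. For its last entry, use Lemma 2 and $\kappa^{-1}(N^\vee_\rho(-i,0))=N_\rho(0,i)$.

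Applying Lemma 2 to $S'$, and then to $S$, gives two bounds on dimensions in each bidegree:
$$\hom(S,S')\ \le\ \bigoplus_\rho\hom(S,N_\rho)\otimes\operatorname{co}_\rho S',\tag{6}$$
$$\hom(S,S')\ \le\ \bigoplus_\rho(\operatorname{co}_\rho S)^*\otimes\hom(N_\rho,S').\tag{7}$$
They also hold in $\overline D$, degree by degree.

**Lemma 4.**

(a) *The shifts of the $I_\tau$ generate $D$ and $\overline D$ as triangulated categories.*

(b) *$\hom(L_\tau,I_\mu)=\delta_{\tau\mu}\mathbb R$, in bidegree $(0,0)$.*

(c) *$\hom(L,L)$ lies in $\{a\ge0,\ b=0\}$, and $A$ lies in $\{a=0,\ b\ge0\}$. In both, the part of bidegree $(0,0)$ is spanned by the identity maps of the summands.*

*Proof.* (a) By Lemma 2, $L_\tau^\vee$ is built from one copy of $N^\vee_\tau$ and shifts of the $N^\vee_\rho$ with $\rho^\perp>\tau^\perp$. By induction the shifts of the $L^\vee_\tau$ generate every $N^\vee_\rho$. Apply $\kappa^{-1}$, and then Lemma 2 again.

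(b) By (5) and (6), $\hom(L_\tau,I_\mu)$ lies in the quadrant $\{a\ge0,\ b\le0\}$. By (5) and (7), it lies in the quadrant $\{a\le0,\ b\ge0\}$. So it lies at the origin. There only the term $\rho=\tau=\mu$ contributes to (6), so the dimension is at most $\delta_{\tau\mu}$. Finally, $\hom(L_\tau,I)\neq0$ by (a), since $L_\tau\ne0$.

(c) For $\hom(L,L)$, use (5) and (6). For $A$, apply $\kappa^{-1}$ to $\hom(L^\vee,L^\vee)$. $\square$

On Euler characteristics, (b) is the convolution identity of Stanley [St] that motivated Braden's theorem.

Grade $A$ by $b$. By (c), it is finite-dimensional and nonnegatively graded, with $A_0=\prod_\tau\mathbb R$.

**Proposition 5.** *There are triangulated equivalences*
$$F\colon D^{op}\to D^b(A\text{-gr}),\qquad\overline F\colon\overline D^{op}\to D^b(A\text{-mod}),$$
*with $F(S\langle k\rangle)=(FS)\langle-k\rangle$. They restrict to equivalences $\mathbf P^{op}\simeq A\text{-gr}$ and $\overline{\mathbf P}^{op}\simeq A\text{-mod}$. They send $L_\tau$ to the simple module at $\tau$ (in degree $0$) and $I_\tau$ to its projective cover.*

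*Proof.* We use the usual tilting argument [Ke]. It is the same in both cases; in the first, one carries along the extra grading $b-a$, which $d$ preserves.

Represent the $I_\tau$ by twisted complexes, and let $B$ be the dg endomorphism algebra of $I$. By Lemma 4(c) there are quasi-isomorphisms of dg algebras $B\leftarrow\tau_{\le0}B\to A$. So taking the Hom complex into $I$ defines a triangulated functor $F$ to the derived category of $A$-modules, with $H(FS)=\hom(S,I)$.

This functor sends the $I_\tau$ to the indecomposable projective summands of $A$ and is fully faithful on their shifts. By Lemma 4(a) it is fully faithful. By Lemma 4(b) it sends the $L_\tau$ to the simple modules. Their shifts generate the bounded derived category, so $F$ is an equivalence.

It remains to show that $S$ is perverse exactly when $FS$ is a module, that is, when $\hom(S,I)$ lies in $a=0$. If $S$ is perverse, then (6) puts $\hom(S,I)$ in $a\ge0$, and (7) puts it in $a\le0$.

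Conversely, suppose $FS$ is a module. By the second row of (5), so are $FN_\rho$ and $FM_\rho$. Modules have no negative Ext groups, so $\hom(S,N_\rho)$ and $\hom(M_\rho,S)$ vanish for $a<0$. Hence $S$ is perverse. $\square$

So $\mathbf P$ is abelian with enough injectives, its simple objects are the $L_\tau\langle k\rangle$, and $I_\tau$ is the injective hull of $L_\tau$. The last two formulas of (1) hold by definition. **This proves part 1.**

**Corollary 6.** *The algebra $A$ is Koszul, and $\kappa$ induces an isomorphism of graded rings $\operatorname{Ext}^\bullet_{\overline{\mathbf P}}(L,L)\cong(A^\vee)^{op}$.*

*Proof.* By Proposition 5, $\operatorname{Ext}^i_{A\text{-gr}}(A_0,A_0\langle-j\rangle)$ is the part of $\hom(L,L)$ of bidegree $(i,i-j)$. By Lemma 4(c) it vanishes unless $i=j$, so $A$ is Koszul. Likewise,
$$\operatorname{Ext}^\bullet_{\overline{\mathbf P}}(L,L)=\hom(L,L)=\bigoplus_a\operatorname{Hom}_D(L,L(a,0)).$$
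Since $\kappa$ intertwines the shift $(1,0)$ with $(0,-1)$, it maps this ring anti-isomorphically onto $\bigoplus_a\operatorname{Hom}(I^\vee(0,-a),I^\vee)=A^\vee$. $\square$

## 5. Comparison with perverse sheaves

Now let $\sigma$ and $\Phi$ be rational. Write $j_\tau$ for the inclusion of $O_\tau$. All direct images are derived.

The variety $X_\rho$ is the toric variety of the cone $\rho\subset V_\rho$, where $V_\rho^*$ is identified with $\Phi_\rho$. Its orbits $O'_\tau$, for $\tau\le\rho$, satisfy $\pi_\rho^{-1}O'_\tau=O_\tau$. The character lattice $Z_{\rho\tau}\cap V^*_{\mathbb Z}$ of $O'_\tau$ is saturated in the character lattice $V_\tau^\perp\cap V^*_{\mathbb Z}$ of $O_\tau$. So $O_\tau\to O'_\tau$ is a product projection with fibre $(\mathbb C^*)^{c_\rho}$.

**Lemma 7.** *There are triangulated functors $R\colon\overline D\to D^b(X)$ and $R_\rho\colon\overline D\to D^b(X_\rho)$ with*

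(i) *$RS|_{O_\tau}\cong\operatorname{st}_\tau S\otimes\mathbb R_{O_\tau}[\dim O_\tau]$, naturally in $S$;*

(ii) *$RN_\tau\cong j_{\tau*}\mathbb R_{O_\tau}[\dim O_\tau]$;*

(iii) *$RS|_{U_\rho}\cong\pi_\rho^*R_\rho S[c_\rho]$, naturally in $S$.*

*For $\tau\le\rho$, (i) and (ii) also hold for $R_\rho$ and $O'_\tau$. For the other faces, $R_\rho N_\tau=0$.*

*Proof.* For $u\in V_\rho^\perp\cap V^*_{\mathbb Z}$, the character $\chi^u$ is invertible on $U_\rho$. Let $\mathcal O$ be the sheaf of real functions on $X$ whose germ at each $x\in O_\rho$ is a polynomial in local branches of these $\arg\chi^u$. Then $\mathcal O_x\cong\operatorname{Sym}V_\rho^\perp$. Identify $d\arg\chi^u$ with $u$, so that $df\in\mathcal O_x\otimes V_\rho^\perp$ for $f\in\mathcal O_x$.

Define a complex of sheaves on $X$, supported on $\overline O_\tau$, by
$$\mathcal N_\tau=\mathcal O|_{\overline O_\tau}\otimes\Lambda V_\tau^\perp .$$
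A $k$-form $f\lambda$ has degree $k-c_\tau$ and differential $(-1)^{k+|\tau|}df\wedge\lambda$. Since $V_\tau^\perp=V_\rho^\perp\oplus Z_{\rho\tau}$, each $y\in E_{\rho\tau}$ defines a map
$$\mathcal N_\tau\to\mathcal N_\rho,\qquad f\,\lambda\wedge\zeta\mapsto\langle\zeta,y\rangle\,f|_{\overline O_\rho}\,\lambda\qquad(\lambda\in\Lambda V_\rho^\perp,\ \zeta\in\Lambda Z_{\rho\tau}).$$
If $y$ has cohomological degree $a$, this map has degree $a$ and commutes with the differentials up to the sign $(-1)^a$. By (2), these maps compose as in $E$. So $N_\tau\mapsto\mathcal N_\tau$ is a dg functor. Its extension to twisted complexes is $R$.

The algebra of the cone $\rho\subset V_\rho$ is the quotient of $E$ that keeps the entries indexed by faces of $\rho$. So the same construction on $X_\rho$ gives complexes $\mathcal N'_\tau$, zero unless $\tau\le\rho$, and a functor $R_\rho$.

(i) At $x\in O_\rho$ with $\rho\ge\tau$, the stalk of $\mathcal N_\tau$ is the polynomial de Rham complex $\operatorname{Sym}V_\rho^\perp\otimes\Lambda V_\rho^\perp$ tensored with $\Lambda Z_{\rho\tau}$. Its cohomology is the space of constant forms $\Lambda Z_{\rho\tau}=(N_\tau)_\rho$. Thus the inclusions $(N_\tau)_\rho\otimes\mathbb R_{O_\rho}[c_\rho]\to\mathcal N_\tau|_{O_\rho}$ are quasi-isomorphisms. They commute with $E$, so they extend to twisted complexes.

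(ii) The complex $\mathcal N_\tau$ maps to the direct image of the smooth de Rham complex of $O_\tau$, shifted by $c_\tau$ and given the same signs. Let $x\in O_\rho$ with $\rho\ge\tau$. Write $U_\rho$ as the product of $O_\rho$ and an affine toric variety with a fixed point. Take a ball in the first factor, and bound the absolute values of the generating characters in the second.

These neighbourhoods of $x$ form a basis. Each meets $O_\tau$ in the product of a contractible set and a compact torus with Lie algebra $V_\rho/V_\tau$. The constant forms $\Lambda Z_{\rho\tau}$ map isomorphically onto the cohomology of this torus. So the map is a quasi-isomorphism.

(iii) Pullback of forms gives maps $\pi_\rho^*\mathcal N'_\tau\otimes\mathbb R[c_\rho]\to\mathcal N_\tau|_{U_\rho}$ that commute with $E$. They are the identity on the constant forms that represent stalk cohomology. $\square$

Since $j_\tau^!j_{\rho*}=0$ for $\rho\ne\tau$, Lemma 2 and (ii) give
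$$j_\tau^!RS\cong\operatorname{co}_\tau S\otimes\mathbb R_{O_\tau}[c_\tau].\tag{8}$$
By (i), (8) and the usual stalk and costalk conditions [BBD], $RS$ is perverse exactly when $S$ is, and $RL_\tau\cong IC(\overline O_\tau)$. In the same way, $R_\rho$ takes perverse objects to perverse sheaves. So (iii) gives $R(\overline{\mathbf P})\subset\mathcal P$.

Note also that any $P\in\mathcal P$ has constant cohomology sheaves on $O_\tau$, because $\pi_\tau(O_\tau)$ is a point. By perversity they lie in degrees $\le-c_\tau$.

**Lemma 8.** *Let $S\in\overline D$ have all its costalks in degrees $\ge0$. For $S'\in\overline{\mathbf P}$ and $P\in\mathcal P$, the following maps are bijective:*
$$R\colon\operatorname{Hom}(S',S)\to\operatorname{Hom}(RS',RS),$$
$$\pi_\rho^*[c_\rho]\colon\operatorname{Hom}(P_\rho,R_\rho S)\to\operatorname{Hom}(P|_{U_\rho},RS|_{U_\rho}).$$

*Proof.* We show that the corresponding maps on $\operatorname{Hom}^k$ are bijective for $k\le0$ and injective for $k=1$. This property of $S$ is preserved by $[-1]$ and, by the five lemma, by extensions. By Lemma 2 we may therefore take $S=N_\tau$.

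It now suffices to write each map as $Y\to Y\otimes H^\bullet(T)$, $y\mapsto y\otimes1$, where $T$ is a torus and $Y$ lies in degrees $\ge0$.

For the first map, (3), (i) and (ii) give this form with $Y=(\operatorname{st}_\tau S')^*$ and $T=O_\tau$.

For the second map, both sides vanish unless $\tau\le\rho$. In that case (ii) lets us restrict to the orbits, where $\pi_\rho$ is a projection $O'_\tau\times T\to O'_\tau$. There $\pi_{\rho*}\mathbb R=\mathbb R\otimes H^\bullet(T)$, so adjunction gives the required form with
$$Y=\operatorname{Hom}^\bullet(P_\rho|_{O'_\tau},\mathbb R[\dim O'_\tau]).$$
This lies in degrees $\ge0$, because $P|_{O_\tau}$ lies in degrees $\le-c_\tau$. $\square$

**Proposition 9.** *The functor $R\colon\overline{\mathbf P}\to\mathcal P$ is an equivalence.*

*Proof.* It is fully faithful by Lemma 8. Let $P\in\mathcal P$, and add the orbits one at a time in the total order. Let $U$ be the open union of the orbits added so far. Suppose that $P|_U\cong RS|_U$, where $S$ is built from shifts of the $N_\tau$ with $O_\tau\subset U$. We start with $U=\emptyset$ and $S=0$.

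Let $O_\rho$ be the next orbit, and put $U'=U\cup O_\rho$. By (ii), $RS$ is the direct image of its restriction to $U$. So the isomorphism extends to a map $f\colon P\to RS$. By (8) and the perversity of $P$, the costalks of $S$ lie in degrees $\ge0$. By Lemma 8, $f|_{U_\rho}$ is therefore the pullback of a map $f'\colon P_\rho\to R_\rho S$.

The map $f$ is an isomorphism on $U_\rho\setminus O_\rho$, and $\pi_\rho$ is surjective. So the cone of $f'$ is supported at the point $O'_\rho$. It is therefore $R_\rho Q$, where $Q$ is a finite sum of shifts of $N_\rho$. The map $R_\rho S\to R_\rho Q$ to the cone equals $R_\rho g$ for some $g\colon S\to Q$, since by (3) and (i) both Hom spaces are $\operatorname{Hom}(\operatorname{st}_\rho S,\operatorname{st}_\rho Q)$.

Pulling back, we find that $Rg\colon RS\to RQ$ is a cone of $f$ over $U_\rho$. The same is then true over $U'$. Indeed, on $U'$ both $RQ$ and the cone of $f$ are supported on the closed subset $O_\rho\subset U_\rho$. Restriction to $U_\rho$ is bijective on morphisms into any complex with that support.

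Hence $P|_{U'}\cong R(\operatorname{cone}(g)[-1])|_{U'}$, which completes the induction step. At the end $P\cong RS$, and $S$ is perverse because $P$ is. $\square$

## 6. Parts 2 and 3

**Part 2.** By Propositions 5 and 9, $\mathcal P^{op}\simeq A\text{-mod}$. So $\mathcal P$ is abelian with enough injectives, and its simple objects are the $RL_\tau=IC(\overline O_\tau)$. We have $\mathcal L=RL$, its injective hull is $\mathcal I=RI$, and $\operatorname{End}\mathcal I=A$. Corollary 6 becomes
$$\operatorname{Ext}^\bullet_{\mathcal P}(\mathcal L,\mathcal L)\cong\operatorname{End}_{\mathcal P^\vee}(\mathcal I^\vee)^{op}.$$
This isomorphism is canonical, being induced by $\kappa$ with $\mathcal I^\vee=R^\vee\kappa L$. It gives $A^\vee$ the grading used in §4. The ring $A^\vee$ is Koszul by Corollary 6, and so is its opposite, by vector space duality.

**Part 3.** The contravariant equivalence $\kappa_0=F^\vee\kappa F^{-1}$ satisfies the two shift formulas of (1). It exchanges the simple modules of degree $0$ with the projective covers of the corresponding simples. It remains to pass from projectives to injectives.

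The algebra $A$ has finite global dimension, since $\hom(L,L)$ is finite-dimensional. So $\mathbb S=A^*\otimes^{\mathbf L}_A-$ is a Serre functor on $D^b(A\text{-gr})$ [H]. That is, it is an autoequivalence with natural isomorphisms $\operatorname{Hom}(Y,Y')^*\cong\operatorname{Hom}(Y',\mathbb SY)$. It commutes with both shifts and takes the projective cover of a simple module to its injective hull.

By uniqueness of Serre functors, $\mathbb S^\vee\kappa_0\cong\kappa_0\mathbb S^{-1}$. The left side sends $L_\tau$ to $I_\tau^\vee$, and the right side sends $I_\tau$ to $L^\vee_\tau$. So this functor satisfies (1), and the theorem is proved. $\square$
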